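# The Pak–Stanley labeling: contractible fibers, a bijectivity criterion, and the Laplacian spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pak–Stanley labeling maps the regions of any deformation of the braid arrangement onto the parking functions of a directed multigraph G. We determine exactly when it is a bijection. This happens if and only if a simple condition on pairs of hyperplanes holds, and if and only if the arrangement and the Laplacian matrix of G have the same characteristic polynomial. For every deformation, the closed regions with a given label have a contractible union, which proves two conjectures of Mazin and Miller. Finally, we show that the enumeration of parking functions by the size of their center is determined by the Laplacian spectrum. This proves a conjecture of Duarte and Guedes de Oliveira.

## 1. Introduction

### Setting

Let 𝒜 be a *deformation of the braid arrangement*, that is, a finite set of hyperplanes $x_i-x_j=a$ in $\mathbb R^n$, with $i\ne j$ and $a\in\mathbb R$. Fix any region $R_0$. Each $H\in\mathcal A$ has a unique equation

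$$x_i=x_j+a\qquad\text{such that } x_i<x_j+a \text{ on } R_0 .$$

We call $i$ the *tail* and $j$ the *head* of $H$. We call the function $x_j+a$ a *threshold* of $i$.

The *Pak–Stanley label* of a region $R$ is the vector $\lambda(R)\in\mathbb N^n$, where $\mathbb N=\{0,1,\dots\}$, given by

$$\lambda_i(R)=\#\{H\in\mathcal A:\ H\text{ has tail } i \text{ and separates } R \text{ from } R_0\}.$$

Let $G$ be the directed multigraph on $[n]$ with one arc from tail to head for each hyperplane. Write $m_{ij}$ for the number of arcs $i\to j$ and $d_i$ for the outdegree of $i$. The *Laplacian* $L$ has entries $L_{ii}=d_i$ and $L_{ij}=-m_{ij}$ for $i\neq j$.

For $i\in I\subseteq[n]$ put $\mathrm{out}_I(i)=\sum_{j\notin I}m_{ij}$. A vector $\mu\in\mathbb N^n$ is a *$G$-parking function* if every nonempty $I\subseteq[n]$ contains an $i$ with $\mu_i\le \mathrm{out}_I(i)$. Let $\mathrm{PF}(G)$ be the set of these.

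### Previous results

Pak and Stanley introduced the labeling for the Shi arrangement, and Stanley proved it bijective for all extended Shi arrangements [S1, S2]. Extending work of Hopkins and Perkinson [HP], Mazin [Ma] proved that the image of $\lambda$ is always $\mathrm{PF}(G)$.

In general $\lambda$ is not injective. The following was known about when it is.

* Duarte and Guedes de Oliveira treated the Ish arrangement, a chain of arrangements between Shi and Ish [DG2], and the extended Catalan arrangements [DG3].
* Baker [Ba] found a necessary condition on the numbers $m_{ij}$ and showed that it is not sufficient.
* Mazin and Miller [MM] settled the case in which all hyperplanes pass through one point.
* Bernardi and Goregaokar [BG] settled the case of *transitive* integer arrangements, with $R_0$ containing the fundamental alcove. They also constructed a right inverse of $\lambda$. They state the general characterization as an open question.

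Call $\lambda$ *locally injective* if distinct regions whose closures meet have distinct labels. Mazin and Miller [MM] made two conjectures. The first is that local injectivity implies injectivity. The second is that the closure of the union of all regions with a given label is connected.

The inverse of the labeling for the Shi arrangement led Duarte and Guedes de Oliveira to the *center* $Z(\mu)$ of $\mu\in\mathbb N^n$. This is the largest set $\{i_1<\dots<i_r\}$ with $\mu_{i_s}\le s-1$ for all $s$. Put $z(\mu)=|Z(\mu)|$. In [DG1] they proved that the number of ordinary parking functions with $z(\mu)=r$ is

$$r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}(n-1-j)^{n-1}.\tag{1}$$

In [DG2] they found the same numbers for the Ish arrangement, reading labels from right to left. They conjectured that this holds for a whole family of $2^{n-2}$ arrangements between Shi and Ish.

### New results

**Theorem A.** *For every deformation 𝒜, every base region and every label $\mu$, the union $F_\mu$ of the closures of the regions labeled $\mu$ is a retract of $\mathbb R^n$. In particular it is contractible.*

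Mazin and Miller work in the hyperplane $\sum x_i=0$. This makes no difference, because every region is invariant under translation along $\mathbf 1=(1,\dots,1)$.

Our criterion for bijectivity is the following *triangle condition*.

> **(T)** If $x_j+a$ and $x_k+b$ are thresholds of the same vertex and $j\ne k$, then the hyperplane $x_j+a=x_k+b$ belongs to 𝒜.

Let $\chi_{\mathcal A}$ be the characteristic polynomial of 𝒜, and write

$$\chi_{\mathcal A}(t)=\sum_k(-1)^k b_k\,t^{n-k},\qquad \det(tI-L)=\sum_k(-1)^k f_k\,t^{n-k}.$$

**Theorem B.** *For every deformation 𝒜 and every base region, $b_k\ge f_k$ for all $k$, and $b_2-f_2$ is the number of unordered pairs of hyperplanes violating (T). The following are equivalent.*

*(a) $\lambda$ is a bijection from the regions onto $\mathrm{PF}(G)$.*

*(b) $\lambda$ is locally injective.*

*(c) Condition (T) holds.*

*(d) $\chi_{\mathcal A}(t)=\det(tI-L)$.*

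Theorems A and B prove both conjectures of Mazin and Miller and answer the question stated in [BG]. The criterion concerns a given arrangement. We do not classify the abstract digraphs for which some choice of constants satisfies it, a related question raised in [MM].

The number of *degrees of freedom* of a region, also called its *level*, is the dimension of its recession cone.

**Theorem C.** *Let $G$ be a loopless directed multigraph on $[n]$ with $m_{ij}\ge1$ whenever $i>j$. Then*

$$\det(tI-L)=\sum_{\mu\in \mathrm{PF}(G)}(-1)^{n-z(\mu)}\binom{t}{z(\mu)}.\tag{2}$$

*Equivalently, the number of $G$-parking functions with center of size $r$ is*

$$c_r(G)=\sum_{s=0}^r(-1)^s\binom rs\det(L-sI).\tag{3}$$

*If $G$ is the digraph of an arrangement 𝒜, then $\lambda$ is bijective if and only if, for every $r$, the number $c_r(G)$ equals the number of regions with $r$ degrees of freedom.*

The hypothesis holds, for instance, whenever 𝒜 contains the braid arrangement and $R_0\subseteq\{x_1>\dots>x_n\}$.

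In Section 6 we deduce the conjecture of [DG2]. We also obtain a common explanation for several coincidences between the Shi and Ish arrangements. They have the same characteristic polynomial and the same distribution of degrees of freedom [AR], and the same distribution of center sizes [DG2]. All three follow because both arrangements satisfy (T) and their Laplacians have the same eigenvalues.

## 2. The fibers: proof of Theorem A

In Sections 2–4 we translate so that $0\in R_0$. Then every threshold $x_j+a$ has $a>0$. We identify hyperplanes with arcs of $G$.

For $x\in\mathbb R^n$, let $\mathcal A_x$ be the set of hyperplanes through $x$. Any two vertices are joined by at most one arc of $\mathcal A_x$, since distinct parallel hyperplanes are disjoint. Every arc $i\to j$ of $\mathcal A_x$ satisfies $x_i>x_j$. Fix a linear order $\prec$ on $[n]$ along which the coordinates of $x$ weakly increase. Then

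$$\text{the head of each arc of }\mathcal A_x\text{ precedes its tail.}\tag{4}$$

Let $\lambda_i^-(x)$ be the number of thresholds of $i$ whose value at $x$ is less than $x_i$. Let $\lambda_i^+(x)$ be the number whose value is at most $x_i$. If $x$ lies in a region $R$, both numbers equal $\lambda_i(R)$.

**Lemma 1.** *The labels of the regions whose closures contain $x$ are exactly the integer vectors $\mu$ with $\lambda^-(x)\le\mu\le\lambda^+(x)$.*

*Proof.* Strict inequalities at $x$ persist near $x$, so every such label lies between these bounds.

Conversely, let $\mu$ lie between the bounds. Choose distinct real numbers $y_i$, one at a time in the order $\prec$. When we reach $i$, the $\lambda_i^+(x)-\lambda_i^-(x)$ arcs of $\mathcal A_x$ with tail $i$ have distinct heads $j$. By (4), the numbers $y_j$ for these heads have already been chosen. We may therefore choose $y_i$ to exceed exactly $\mu_i-\lambda^-_i(x)$ of them.

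For all small $\varepsilon>0$, the points $x+\varepsilon y$ lie in one region, and its label is $\mu$. ∎

*Proof of Theorem A.* Fix a label $\mu$. For $1\le k\le d_i$, let $q_i^k(x)$ be the $k$-th smallest of the values at $x$ of the thresholds of $i$, counted with multiplicity. Put $q_i^0=-\infty$ and $q_i^{d_i+1}=+\infty$. Then

$$\mu_i\le\lambda_i^+(x)\iff q_i^{\mu_i}(x)\le x_i,\qquad \lambda_i^-(x)\le\mu_i\iff x_i\le q_i^{\mu_i+1}(x).$$

By Lemma 1, $F_\mu$ is therefore the set of fixed points of the map $\Phi:\mathbb R^n\to\mathbb R^n$ defined by

$$\Phi_i(x)=\max\Big(q_i^{\mu_i}(x),\ \min\big(x_i,\ q_i^{\mu_i+1}(x)\big)\Big).$$

Call a map $\Psi:\mathbb R^n\to\mathbb R^n$ *topical* if it preserves the coordinatewise order and satisfies $\Psi(x+c\mathbf 1)=\Psi(x)+c\mathbf 1$ for all $c\in\mathbb R$. The map $\Phi$ is topical. Compositions, coordinatewise minima and pointwise limits of topical maps are topical.

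A topical map is 1-Lipschitz for the supremum norm [CT]. Indeed, with $c=\|x-y\|_\infty$, apply $\Psi$ to the inequalities $y-c\mathbf 1\le x\le y+c\mathbf 1$.

Fix $p\in F_\mu$. Given $x$, choose $c$ with $p-c\mathbf 1\le x\le p+c\mathbf 1$. Both bounds are fixed by $\Phi$. We move $x$ to $F_\mu$ in two steps.

First let $\Psi(x)=\min(x,\Phi(x))$, taken coordinatewise. The sequence $\Psi^k(x)$ is weakly decreasing and bounded below by $p-c\mathbf 1$. Its limit $u(x)$ is fixed by $\Psi$, by continuity. This means that $u(x)\le\Phi(u(x))$.

It follows that the sequence $\Phi^k(u(x))$ is weakly increasing. It is bounded above by $p+c\mathbf 1$. Its limit $\rho(x)$ is fixed by $\Phi$, so $\rho(x)\in F_\mu$.

The maps $u$ and $\rho$ are topical, hence continuous, and they fix $F_\mu$ pointwise. Thus $\rho$ is a retraction onto $F_\mu$. The homotopy $(x,s)\mapsto\rho((1-s)x+sp)$ contracts $F_\mu$ to $p$. ∎

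Monotone iteration is a standard device in the fixed point theory of order-preserving maps. McCammond, Thomas and Williams [MTW] used fixed points of a different piecewise linear map to study rational parking functions.

## 3. The equivalence of (a), (b) and (c)

By Mazin's theorem, (a) says exactly that $\lambda$ is injective. So (a) implies (b).

**(b) ⇒ (a).** Fix a label $\mu$. By (b), the closures of the regions labeled $\mu$ are pairwise disjoint. There are finitely many of them, and their union is connected by Theorem A. Hence there is only one.

The two remaining implications are local versions of the central case treated in [MM]. We include their short proofs.

**(b) ⇒ (c).** Suppose that $H:x_i=x_j+a$ and $H':x_i=x_k+b$, both with tail $i$, violate (T). The only other hyperplane of the form $x_p-x_q=c$ containing $H\cap H'$ is $x_j+a=x_k+b$, and it is not in 𝒜. So a generic point $x\in H\cap H'$ has $\mathcal A_x=\{H,H'\}$.

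Four regions meet at $x$. Two of them are separated from $R_0$ by exactly one of $H$ and $H'$. Both have label $\lambda^-(x)+e_i$, where $e_i$ is the $i$-th unit vector. So (b) fails.

**(c) ⇒ (b).** Let $R,R'$ be regions with the same label whose closures contain $x$. Choose points $x+y\in R$ and $x+y'\in R'$. No hyperplane outside $\mathcal A_x$ separates $R$ from $R'$. It therefore suffices to show that $y_i-y_j$ and $y'_i-y'_j$ have the same sign for every arc $i\to j$ of $\mathcal A_x$.

We use induction on the tail $i$ in the order $\prec$. Let $K$ be the set of heads of the arcs of $\mathcal A_x$ with tail $i$. By (T), any two vertices of $K$ are joined by an arc of $\mathcal A_x$. The tail of that arc lies in $K$, so it precedes $i$ by (4). By induction, $y$ and $y'$ induce the same strict linear order on $K$.

Each of $y_i$ and $y_i'$ exceeds exactly $\lambda_i(R)-\lambda_i^-(x)$ of the corresponding coordinates indexed by $K$. Hence they exceed the same ones. This completes the induction, and $R=R'$. ∎

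## 4. The characteristic polynomial

We now finish the proof of Theorem B.

A *rooted forest* is a set of arcs of $G$ with distinct tails and no directed cycle. Adjoin to $G$ a root, together with an arc of weight $t$ from every vertex to the root. The directed matrix-tree theorem then gives

$$\det(tI+L)=\sum_{F\text{ a rooted forest}}t^{\,n-|F|}.$$

So $f_k$ is the number of rooted forests with $k$ arcs.

An undirected cycle whose arcs have distinct tails is a directed cycle. A rooted forest $F$ therefore contains no undirected cycle, and its hyperplanes meet in a nonempty flat of codimension $|F|$.

For a flat $X$ of 𝒜, let $f(X)$ be the number of rooted forests with intersection $X$. Let $b(X)$ be the absolute value of the Möbius function of the intersection poset at $X$. Then

$$f_k=\sum_{\operatorname{codim}X=k}f(X),\qquad b_k=\sum_{\operatorname{codim}X=k}b(X).$$

**Lemma 2.** *For every flat $X$ we have $f(X)\le b(X)$. Equality holds if 𝒜 satisfies (T).*

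*Proof.* Let $k=\operatorname{codim}X$. Choose a generic $x\in X$, so that $\mathcal A_x$ is the set of hyperplanes containing $X$. By (4), $\mathcal A_x$ has no directed cycle. Thus $f(X)$ is the number of $k$-subsets of $\mathcal A_x$ with distinct tails.

Order $\mathcal A_x$ linearly by the $\prec$-order of the tails, breaking ties arbitrarily. The circuits of $\mathcal A_x$ are the cycles of its underlying simple graph. A *broken circuit* is a circuit with its least arc removed. By the broken circuit theorem [S3, Lecture 4], $b(X)$ is the number of $k$-subsets of $\mathcal A_x$ containing no broken circuit.

Consider a cycle, and let $i$ be its $\prec$-largest vertex. By (4), both arcs of the cycle at $i$ have tail $i$. The cycle has at least one further arc, and that arc has a smaller tail. So the two arcs at $i$ survive in the broken circuit. Hence a set with distinct tails contains no broken circuit, and $f(X)\le b(X)$.

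Now assume (T). Any two arcs of $\mathcal A_x$ with the same tail lie in a triangle of $\mathcal A_x$ whose third arc has a smaller tail. They therefore form a broken circuit. So the sets containing no broken circuit are exactly the sets with distinct tails, and $f(X)=b(X)$. ∎

The order on hyperplanes in this proof depends on $X$. This is what allows $G$ to have directed cycles.

Lemma 2 gives $b_k\ge f_k$ for all $k$, and it shows that (c) implies (d). A flat $X$ of codimension two is of one of three kinds.

| Hyperplanes containing $X$ | $b(X)$ | $f(X)$ |
|---|---|---|
| three, forming an acyclic triangle | 2 | 2 |
| two, with different tails | 1 | 1 |
| two, with the same tail | 1 | 0 |

Flats of the last kind correspond bijectively to the pairs violating (T). So $b_2-f_2$ counts these pairs, and (d) implies (c). This proves Theorem B. ∎

## 5. Centers: proof of Theorem C

We use the following count [PS, Theorem 2.1, combined with the matrix-tree theorem]. Let $D$ be a directed multigraph on $U\cup\{\text{root}\}$. Consider the vectors $\nu\in\mathbb N^U$ such that every nonempty $I\subseteq U$ contains an $i$ for which $\nu_i$ is strictly less than the number of arcs from $i$ to vertices outside $I$. Their number is the principal minor of the Laplacian of $D$ indexed by $U$.

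**Step 1: parking functions with a given center.** The center can be found greedily. Scan $i=1,\dots,n$, and accept $i$ if $\mu_i$ is at most the number of indices already accepted. The accepted set has the defining property of the center. By induction on $i$, it contains every other set with that property.

Fix $Z\subseteq[n]$. Put $r=|Z|$, $U=[n]\setminus Z$ and $z_i=|Z\cap\{1,\dots,i-1\}|$. By the greedy description, $Z(\mu)=Z$ if and only if

$$\mu_i\le z_i\quad(i\in Z),\qquad \nu_i:=\mu_i-z_i-1\ge0\quad(i\in U).$$

There are $r!$ choices for the coordinates in $Z$. We determine which of these vectors are $G$-parking functions.

Suppose that $I$ meets $Z$, and let $i=\min(I\cap Z)$. The $z_i$ smaller elements of $Z$ lie outside $I$, and $i$ has an arc to each of them. So $\mu_i\le z_i\le\mathrm{out}_I(i)$, and the parking condition for $I$ holds automatically.

For nonempty $I\subseteq U$, the parking condition says that some $i\in I$ satisfies

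$$\nu_i<\Big(\sum_{j\in Z}m_{ij}-z_i\Big)+\sum_{j\in U\setminus I}m_{ij}.$$

The number in parentheses is nonnegative, by the hypothesis on $G$. Form $D$ from the subgraph induced on $U$ by adding that many arcs from each $i$ to a root. The count quoted above gives

$$\#\{\mu\in\mathrm{PF}(G):Z(\mu)=Z\}=r!\,\det(L_U-\Delta_Z).\tag{5}$$

Here $L_U$ is the principal submatrix of $L$ on $U$, and $\Delta_Z=\operatorname{diag}(z_i:i\in U)$. An empty determinant equals 1.

**Step 2: expanding the determinant.** Let $L_i$ be the $i$-th row of $L$. Expand $\det(tI-L)$ by linearity in rows $1,2,\dots,n$, in that order. In each term obtained so far, split row $i$ as

$$te_i-L_i=(z_ie_i-L_i)+(t-z_i)e_i,$$

where $z_i$ is the number of earlier rows in which the second summand was chosen.

The final terms are indexed by the set $Z$ of rows in which the second summand is chosen. These rows contribute the factor $t(t-1)\cdots(t-|Z|+1)$ and leave the principal minor on $U$. Hence

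$$\det(tI-L)=\sum_{Z\subseteq[n]}|Z|!\binom{t}{|Z|}\det(\Delta_Z-L_U).$$

Together with (5), this is (2). Taking the $r$-th forward difference at $t=0$ gives (3).

**Step 3: degrees of freedom.** Suppose a deformation has, for every pair $i\neq j$, a hyperplane parallel to $x_i=x_j$. Zhang [Zh, Theorem 1.1] proved that then

$$\chi_{\mathcal A}(t)=\sum_r(-1)^{n-r}N_r\binom tr,$$

where $N_r$ is the number of regions of level $r$ (see also [CFWY]). Our hypothesis on $G$ ensures that this applies. Comparing with (2), we have $c_r(G)=N_r$ for all $r$ if and only if $\chi_{\mathcal A}(t)=\det(tI-L)$. By Theorem B, this is equivalent to bijectivity. ∎

## 6. Applications

### 6.1. The conjecture of Duarte and Guedes de Oliveira

**Corollary 3.** *Let $m\ge1$. Suppose that $m_{ij}=m$ for all $i>j$ and that every vertex of $G$ has outdegree $m(n-1)$. Then $\det(tI-L)=t(t-mn)^{n-1}$, and for $1\le r\le n$,*

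$$c_r(G)=r\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}(mn-1-j)^{n-1}.$$

*Proof.* Let $J$ be the all-ones matrix. The matrix $L+mJ$ is upper triangular, with all diagonal entries equal to $mn$. The matrices $L$ and $L+mJ$ both have the eigenvector $\mathbf 1$, with eigenvalues $0$ and $mn$ respectively. They induce the same map on $\mathbb R^n/\mathbb R\mathbf 1$. This gives the eigenvalues of $L$.

Now substitute $\det(L-sI)=-s(mn-s)^{n-1}$ in (3), and use $s\binom rs=r\binom{r-1}{s-1}$. ∎

A similar triangularization is used in [DG2] to evaluate $\det(I+L)$. For the complete digraph, Corollary 3 is formula (1). For general $m$ it includes the labels of the extended Shi arrangements.

We recall the family of [DG2]. For $X\subseteq\{2,\dots,n-1\}$, the arrangement $\mathcal A^X$ has two hyperplanes for each pair $i<j$:

$$x_i=x_j\qquad\text{and}\qquad\begin{cases}x_j=x_i+1&\text{if } i\in X,\\ x_j=x_1+i&\text{if } i\notin X.\end{cases}$$

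The base region is $x_1<\dots<x_n<x_1+1$. We have replaced the coordinates of [DG2] by their negatives, so that the labeling used there is our $\lambda$. The choice $X=\{2,\dots,n-1\}$ gives the Shi arrangement, and $X=\varnothing$ gives the Ish arrangement. The *reverse center* of a label is its center computed with the order of $[n]$ reversed.

**Corollary 4.** *Let $n\ge3$.*

*(i) (Conjectured in [DG2].) For every $X$, the number of distinct labels of $\mathcal A^X$ with reverse center of size $r$ is given by (1).*

*(ii) The labeling of $\mathcal A^X$ is bijective if and only if $X=\{k+1,\dots,n-1\}$ for some $1\le k\le n-1$.*

The "if" part of (ii) was proved in [DG2].

*Proof.* The thresholds of $j$ are

$$x_l\ \ (l>j),\qquad x_i+1\ \ (i\in X,\ i<j),\qquad x_1+h\ \ (h\notin X,\ 1\le h<j).$$

So every vertex has outdegree $n-1$ and exactly one arc to each larger vertex. Reversing the order of the vertices and applying Corollary 3 with $m=1$ proves (i).

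For (ii), equate two thresholds with different heads. The result is a hyperplane of $\mathcal A^X$, except possibly for a pair $x_i+1$ and $x_1+h$. Such a pair gives $x_i=x_1+h-1$. For $j=n$, all pairs with $i\in X$ and $h\in[n-1]\setminus X$ occur.

If $h>i$ for one such pair, this hyperplane is missing and (T) fails. Otherwise $X$ is a final segment of $\{2,\dots,n-1\}$. Then $h-1$ is either $0$ or a nonmember of $X$ smaller than $i$, so the hyperplane is present. Now apply Theorem B. ∎

### 6.2. A characterization of the Shi and Catalan arrangements

**Corollary 5.** *Let $n\ge3$, and let $S\subset\mathbb Z$ be finite and nonempty. Consider the hyperplanes $x_i-x_j=s$ for $i<j$ and $s\in S$, with base region containing the alcove $x_1>\dots>x_n>x_1-1$. The labeling is bijective if and only if, for some integer $d\ge1$,*

$$S=d\cdot\{-m,\dots,m\}\ \ (m\ge0)\qquad\text{or}\qquad S=d\cdot\{-m+1,\dots,m\}\ \ (m\ge1).$$

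*Up to scaling, these are the extended Catalan and Shi arrangements.*

*Proof.* Put $P=\{s\in S:s>0\}$ and $N=\{-s:s\in S,\ s\le0\}$. The thresholds of $i$ are $x_k+b$ for $k>i$ and $b\in P$, and $x_j+a$ for $j<i$ and $a\in N$. So (T) says that the difference sets $P-P$, $N-N$ and $P-N$ are contained in $S$. The listed sets satisfy this.

Conversely, assume these inclusions. Since $S$ is nonempty, $0\in S$, and so $0\in N$. The set $P$ is closed under positive differences, so $P=\{d,2d,\dots,md\}$ for some $d\ge1$ and $m\ge0$. From $P-P\subseteq S$ we get $N\supseteq\{0,d,\dots,(m-1)d\}$. From $N-\{0\}\subseteq S$ we get $N\subseteq P\cup\{0\}$. Only the listed sets remain. ∎

### 6.3. Two further examples

**Affine roots of bounded height.** Extend the coordinates by $x_{p+n}=x_p+1$. Let $\mathcal A_{n,\ell}$ consist of the hyperplanes $x_p=x_q$ with $0<q-p\le\ell$ and $n\nmid q-p$. Take the base region containing the point $x_p=p/n$.

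The thresholds of $p$ are these $x_q$, so (T) holds. The Laplacian is circulant, with eigenvalues $\sum_{s=1}^{\ell}(1-\zeta^s)$ for $\zeta^n=1$. Theorem B gives

$$\chi_{\mathcal A_{n,\ell}}(t)=\prod_{\zeta^n=1}\big(t-\ell+\zeta+\zeta^2+\dots+\zeta^\ell\big).$$

For $\ell=mn$ this is the polynomial $t(t-mn)^{n-1}$ of the extended Shi arrangement. For $\ell\equiv1\pmod n$, Zaslavsky's theorem gives $((\ell+1)^n-1)/\ell$ regions.

**Constants that are not in arithmetic progression.** Let $n=3$, read indices modulo 3, and let $\eta>0$ be any real number. Take $0\in R_0$, and give each $i$ the thresholds

$$x_{i+1}+1,\qquad x_{i+1}+1+\eta,\qquad x_{i+2}+2+\eta .$$

Condition (T) holds for every $\eta$. So these nine hyperplanes always have characteristic polynomial $t(t^2-9t+21)$, and their 31 regions are labeled bijectively.
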